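\documentclass[11pt,a4paper]{article}

\title{Universal words for the automorphism group\\ of the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\usepackage{theorem}
\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qed}{\hspace*{\fill}$\square$}
\newenvironment{proof}{%
  \begin{trivlist}\item\textsc{Proof:}}{\qed\end{trivlist}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\spc}{\vspace{\baselineskip}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
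\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\makeatletter
\newcommand{\blankfoot}[1]{\xdef\@thefnmark{}\@footnotetext{#1}}
\makeatother

\begin{document}

\maketitle

\blankfoot{\emph{Keywords:} random graph, automorphism group, word map,
  universal word, one-relator group}
\blankfoot{\emph{MSC:} 20B27, 05C25, 20F70, 20E05}

\begin{abstract}
  We prove the conjecture of Droste and Truss that a word map is
  surjective on the automorphism group of the random graph if and only if
  the word is not a proper power.  It follows that the image of every
  non-trivial word map is the set of $k$th powers for some~$k$.  The same
  results hold for the countable universal directed graph and for the
  random hypergraphs.  We also determine the surjective word maps for the
  countable universal bipartite graph.
\end{abstract}

\section{Introduction}

The automorphism group of the \emph{random graph}~$R$ has been compared
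with the infinite symmetric group ever since Truss~\cite{Truss} proved
that it is simple.  (See~\cite{Cameron} for background on~$R$, and
Macpherson and Tent~\cite{MacT} for a generalisation of Truss's
theorem.)  Dolinka, Gray, McPhee, Mitchell and Quick~\cite{DGMMQ}
studied the other maximal subgroups of the endomorphism monoid~$\End R$
and found that every countable group occurs among them.  An equation can
therefore be as hard to solve in a general maximal subgroup as it is in
any countable group.  Here we consider equations in the group of units,
$\Aut R$, where the situation is very different.

An element $w=w(x_1,\dots,x_k)$ of a free group is \emph{universal} for
a group~$H$ if the equation
\[
  w(h_1,\dots,h_k)=g
\]
has a solution in~$H$ for every $g\in H$.  Ore~\cite{Ore} showed that
the commutator is universal for the symmetric group on a countably
infinite set.  By the combined work of Lyndon~\cite{Lyndon},
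Mycielski~\cite{Myc}, and Dougherty and Mycielski~\cite{DM}, the
universal words for that group are precisely those that are not proper
powers.  Droste and Truss~\cite{DT} conjectured in 2006 that the same is
true for~$\Aut R$, and they established a number of special cases.  We
know of no subsequent proof of the general case.  We shall show the
following.
\begin{itemize}
\item A word is universal for $\Aut R$ if and only if it is not a proper
  power (Theorem~\ref{thm:graph}).  This identifies the image of every
  word map on $\Aut R$ (Corollary~\ref{cor:image}).
\item The same criterion applies to the countable universal directed
  graph and to the random $k$-uniform hypergraphs
  (Theorem~\ref{thm:random}).
\item A word is universal for the automorphism group of the countable
  universal bipartite graph if and only if it is not a proper power and
  one of its exponent sums is odd (Theorem~\ref{thm:bipartite}).
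\end{itemize}

A permutation is determined up to conjugacy by its cycle type.  For the
symmetric group it is therefore enough to construct some action of the
free group in which $w$ has the right cycles.  An automorphism~$g$
of~$R$ carries much more information than its cycle type, so the action
has to be fitted to a graph that is already given.  When we choose a new
vertex~$c$, we may prescribe its adjacency to finitely many old
vertices, but we cannot prescribe whether $c$ is adjacent to~$cg^i$.
Our task is to choose vertices in such an order that nothing is ever
required of these pairs.

We call the obstruction to such an order a \emph{knot}.  In
Section~\ref{sec:prelims} we exclude knots from certain basic actions.
We use two trees for this: the Cayley tree of the free group, and a tree
supplied by a theorem of Cohen and Lyndon~\cite{CL}.  The use of
one-relator groups in this subject goes back to the work on symmetric
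groups cited above.  If $g$ has infinite order, the basic actions do not
suffice, since a new vertex may have to lie in a long finite cycle, or
in a cycle that has been used already.  Section~\ref{sec:join} shows
that the corresponding identifications create no knots.  The conjecture
is proved in Section~\ref{sec:graph}, and the last two sections give the
changes needed for the other structures.

Our argument uses the fact that every finite pattern of adjacencies is
realised.  It does not settle the corresponding question for Henson's
$K_n$-free graphs, or for the other free homogeneous structures
of~\cite{MacT}, where one must also avoid creating a forbidden
configuration.

\section{Preliminaries}
\label{sec:prelims}

This section and the next concern only group actions on sets.  Maps are
written on the right.  Let $F$ be the free group on a finite set, and
fix an element $w\in F$ that is not a proper power; in particular
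$w\neq1$.  Conjugate words take the same values, so we assume that $w$
is cyclically reduced, and we write~$\ell$ for its length.  Fix also
$n\in\{2,3,\dots\}\cup\{\infty\}$, which will later be the order of the
given automorphism.  Let $G$ be the quotient of~$F$ by the normal
closure of~$w^n$.  We read $w^\infty$ as~$1$, so that $G=F$ when
$n=\infty$.

\spc

Let $U$ be a right $G$-set.  A \emph{line} of~$U$ is an orbit
of~$\gen{w}$.  A \emph{bridge} is a triple $(v,i,\delta)$, where
\[
  v\in U,\qquad i\in\Z,\qquad vw^i\neq v,\qquad
  \delta\in G\setminus\gen{w}.
\]
Its \emph{centre} is the line containing~$v$, and its \emph{ends} are
the lines containing $v\delta$ and~$vw^i\delta$.  These three lines need
not be distinct.

Bridges can be lifted along an equivariant map $U'\to U$.  Indeed, if a
line~$L'$ of~$U'$ maps onto the centre of $(v,i,\delta)$, choose
$v'\in L'$ over~$v$.  Then $(v',i,\delta)$ is a bridge with centre~$L'$
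whose ends map onto the given ends.  We shall apply this to the
\emph{orbit maps} $G\to U$, $f\mapsto uf$.  The lines of~$G$ itself are
the cosets~$f\gen{w}$, and $G$ permutes them by left multiplication.  If
a bridge $(f,i,\delta)$ in~$G$ has centre~$L$ and ends $L_1$ and~$L_2$,
then the element $\rho=fw^if^{-1}$ satisfies
\begin{equation}
  \rho\neq1,\qquad \rho L=L,\qquad L_1\neq L,\qquad \rho L_1=L_2.
  \label{eq:rho}
\end{equation}

Let $\cC$ be a set of lines of~$U$.  A \emph{$\cC$-knot} is a non-empty
finite set~$\cS$ of lines, disjoint from~$\cC$, such that every member
of~$\cS$ is the centre of a bridge with both ends in $\cC\cup\cS$.  We
call $\cC$ \emph{unknotted} if there is no $\cC$-knot.  A bridge lies
within one $G$-orbit, so this condition may be checked in each orbit
separately.

\begin{lemma}
  \label{lem:chain}
  Let $\cA\subseteq\cC$ be finite unknotted sets of lines.  Then there
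  is a chain of unknotted sets from $\cA$ to~$\cC$ in which each term is
  obtained from the previous one by adding one line.
\end{lemma}

\begin{proof}
  Suppose that $\cC\neq\cA$.  Since $\cC\setminus\cA$ is not an
  $\cA$-knot, some $L\in\cC\setminus\cA$ is not the centre of any bridge
  with both ends in~$\cC$.  If $\cS$ were a $(\cC\setminus\{L\})$-knot,
  then $\cS\neq\{L\}$, and so $\cS\setminus\{L\}$ would be a $\cC$-knot.
  Hence $\cC\setminus\{L\}$ is unknotted, and the result follows by
  induction.
\end{proof}

We need the following theorem, which we state only for a word that is
not a proper power.

\begin{thm}[Cohen and Lyndon~\cite{CL}]
  \label{thm:CL}
  Let $N$ be the normal closure of~$w$ in~$F$.  There is a
  transversal~$\Theta$ for $N$ in~$F$ such that the elements $twt^{-1}$,
  for $t\in\Theta$, freely generate~$N$.
\end{thm}

\begin{lemma}
  \label{lem:tree}
  The element $w$ has order~$n$ in~$G$.  Its normal closure~$H$ in~$G$
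  acts on a tree~$\Delta$ with the following properties.
  \begin{enumerate}
  \item The lines of\/~$G$ are among the vertices of\/~$\Delta$, and $H$
    acts on them by left multiplication.
  \item A non-identity element of~$H$ fixes at most one vertex.
  \item If a subtree~$Z$ of\/~$\Delta$ does not contain the centre~$L$
    of a bridge in~$G$, then one end of the bridge is strictly further
    from~$Z$ than $L$~is.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every conjugate of~$w$ in~$F$ is conjugate in~$N$ to some $twt^{-1}$
  with $t\in\Theta$.  By Theorem~\ref{thm:CL}, $H$~is therefore the free
  product of the groups $\gen{twt^{-1}}$, each of which has order~$n$.
  (For finite~$n$, such a decomposition appears in~\cite{FKS}.)  Let
  $\Delta$ be the associated Bass--Serre tree~\cite{Serre}.  Its
  vertices are the elements $h\in H$ and the cosets $h\gen{twt^{-1}}$,
  and each element is joined to the cosets containing it.  Since $G$ is
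  the disjoint union of the sets~$Ht$, we obtain~(i) by identifying
  $h\gen{twt^{-1}}$ with the line~$ht\gen{w}$.

  An element fixing two vertices fixes the path between them.  This path
  contains a vertex $h\in H$, whose stabiliser is trivial, and (ii)
  follows.  In~(iii), the element~$\rho$ of~\eqref{eq:rho} fixes~$L$ but
  no neighbour of~$L$.  The two ends consequently lie in different
  components of $\Delta-L$, and at least one of these components does
  not contain~$Z$.
\end{proof}

Write $\Lambda$ for the line~$\gen{w}$ of~$G$, and $\lambda(L)$ for the
distance in~$\Delta$ from $\Lambda$ to a line~$L$.  Note that
$\lambda(wL)=\lambda(L)$.

Let $d\in\{1,2,\dots\}\cup\{\infty\}$, where $d$ is required to be a
divisor of~$n$ if $n$ is finite.  Let $O_d$ be the $G$-set of right
cosets of~$\gen{w^d}$.  We call the image of~$\Lambda$ in~$O_d$ its
\emph{base line}.

\begin{lemma}
  \label{lem:basic}
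  \begin{enumerate}
  \item The base line of $O_d$ has $d$~points and every other line has
    $n$~points.
  \item The set consisting of the base line alone is unknotted.
  \item If $n$ is finite, every finite set of lines of $O_d$ is
    contained in a finite unknotted set.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)~The first assertion is clear.  If $w^i\neq1$ fixes the coset
  $\gen{w^d}f$, then $fw^if^{-1}$ fixes both $\Lambda$ and~$f\Lambda$.
  These lines are then equal, by Lemma~\ref{lem:tree}(ii).

  (ii),~(iii): Let $Z$ be a finite subtree of~$\Delta$ that is invariant
  under~$\gen{w^d}$.  The lines of~$O_d$ correspond to the
  $\gen{w^d}$-orbits of lines of~$G$, so each has a well-defined
  distance from~$Z$.  Let $\cC$ consist of those at distance zero.  If
  there were a $\cC$-knot, then a member of it furthest from~$Z$ would
  contradict Lemma~\ref{lem:tree}(iii).  Thus $\cC$ is unknotted.
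  Taking $Z=\{\Lambda\}$ gives~(ii).  When $n$ is finite, the group
  $\gen{w^d}$ is finite, and so $Z$ can be chosen to contain any given
  finite set of vertices.  This gives~(iii).
\end{proof}

For the rest of this section, assume that $n=\infty$.  We regard an
$F$-set~$U$ as a labelled graph, with an edge labelled~$x$ from $u$
to~$ux$ for each generator~$x$.  A path reads~$x^{-1}$ when it traverses
this edge backwards, and a path is \emph{reduced} if its label is.  In
this way $F$ becomes its Cayley tree~$T$, and orbit maps become covering
maps.

Call a subgraph~$Y$ of~$U$ \emph{convex} if its preimage under every
orbit map is a non-empty subtree of~$T$.  Equivalently, $U$~is obtained
from~$Y$ by attaching trees.  A reduced path that leaves a convex
subgraph never returns to it.  A \emph{core} is a finite convex
subgraph.  If $U$ has a core, then every finite subgraph is contained in
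one.  Each~$O_d$ has a core: a single vertex if $d=\infty$, and a
circuit labelled~$w^d$ otherwise.  A labelled graph is \emph{folded} if
no two edges with the same label have the same origin or the same
terminus.  By attaching trees, any folded graph~$Y$ can be completed to
an $F$-set in which it is convex.  Every label-preserving map from~$Y$
to an $F$-set extends uniquely to an equivariant map on this completion.
For these standard ideas, see Stallings~\cite{Stallings}.

The \emph{track} of a line is the two-way infinite reduced path that
reads~$w$ from each point~$v$ of the line to the next point~$vw$.  We
say that a line \emph{meets} a subgraph if its track does.  The track of
a finite line is periodic, and so lies in every convex subgraph.  For a
vertex~$u$ and $0\leq j<\ell$, exactly one line has a track that arrives
at~$u$ after reading the first $j$ letters of~$w$ from a point of that
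line.  We call the pair $(u,j)$ a \emph{passage} of this line at~$u$.
Thus $u$ belongs to a line precisely when $(u,0)$ is one of its
passages.  The track of an infinite line makes each of its passages only
once, and only finitely many lines meet a given finite subgraph.

\begin{lemma}
  \label{lem:overlap}
  If two segments of tracks, each of length~$\ell$, coincide up to
  direction, then they have the same direction and make the same
  passages.  In particular, the tracks of distinct lines of\/~$T$ have
  fewer than $\ell$~edges in common.
\end{lemma}

\begin{proof}
  Both labels are cyclic shifts of~$w$.  A non-identity element of a
  free group is not conjugate to its inverse, so the directions agree.
  The $\ell$ cyclic shifts of~$w$ are distinct, since $w$ is not a
  proper power, so the passages agree.
\end{proof}

We shall use the nearest-point projection onto a track in~$T$.  The
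projection of a subtree is its intersection with the track if that is
non-empty, and is a single vertex otherwise.

\begin{lemma}
  \label{lem:depth}
  \begin{enumerate}
  \item For a bridge in~$T$, project the tracks of its ends onto the
    track of its centre.  The two projections are disjoint, and differ
    by a translation through a non-zero multiple of\/~$\ell$.
  \item Let $K$ be a core of\/~$U$ and let $\cC$ be a set of lines that
    all meet~$K$.  Then every member of a $\cC$-knot meets~$K$.
  \item If\/ $U$ has a core, every finite set of lines is contained in a
    finite unknotted set.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i)~The element~$\rho$ of~\eqref{eq:rho} translates the track of the
  centre through~$i\ell$ and carries one projection to the other.  By
  Lemma~\ref{lem:overlap}, each projection has fewer than $\ell$~edges.

  (ii)~Take a member of the knot furthest from~$K$, and suppose that it
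  does not meet~$K$.  Lift a bridge witnessing its membership of the
  knot to~$T$.  The preimage of~$K$ projects to a single vertex of the
  track of the centre.  By~(i), this vertex lies outside the projection
  of one of the ends.  That end is strictly further from~$K$ than the
  centre is, so it belongs neither to~$\cC$ nor to the knot.  This is a
  contradiction.

  (iii)~Choose a core that all the given lines meet.  By~(ii), the
  finite set of all lines meeting this core is unknotted.
\end{proof}

\section{Joining lines}
\label{sec:join}

We continue to assume that $n=\infty$.  We wish to close an infinite
line into a long cycle, or to identify two infinite lines with a large
offset.  Parts (ii) and~(iii) of the next result will reduce the
verification of adjacencies to a finite set that does not depend on the
identification.  Part~(iv) will allow the process to be repeated.

\begin{prop}
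  \label{prop:join}
  Let $U$ be an $F$-set with a core.  Let $\cC$ be a finite set of lines
  that includes all the finite lines of\/~$U$, and let $C$ be its union.
  There are an integer $r\geq1$ and a finite set $P\subseteq C$ with the
  following property.

  Let $a,b\in C$ lie on infinite lines, possibly the same one.  Let
  $q\colon U\to U_m$ be the quotient by the least $F$-invariant
  equivalence relation that identifies $aw^m$ with~$b$.  Then, for all
  sufficiently large~$m$:
  \begin{enumerate}
  \item $U_m$ has a core, its finite lines lie in~$Cq$, and the kernel
    of $q|_C$ is the equivalence relation generated by the pairs
    $(aw^{m+j},bw^j)$, for $j\in\Z$;
  \item if $u,uf\in Cq$ and $f=f_1w^{\pm r}f_2$ as a reduced word, then
    $uf_1\in Cq$;
  \item if $u,uf\in Cq$, where $f\notin\gen{w}$ and the reduced word~$f$
    has no subword~$w^{\pm r}$, then $u=yq$ for some~$y$ with
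    $y,yf\in P$;
  \item if\/ $\cC$ is unknotted, then so is~$\cC q$.
  \end{enumerate}
  Parts {\normalfont(ii)} and~{\normalfont(iii)} also hold when $q$ is
  the identity map on~$U$.
\end{prop}

\begin{proof}
  Start with a core~$K_0$ containing a point of every line in~$\cC$.
  The track of an infinite line in~$\cC$ visits each vertex at most
  $\ell$~times.  It therefore consists of an incoming ray, a finite path
  in~$K_0$, and an outgoing ray.  Two of these rays can intersect
  outside~$K_0$ only in a common segment starting at~$K_0$, and this has
  fewer than $\ell$~edges by Lemma~\ref{lem:overlap}.  Enlarge $K_0$ to
  a core~$K$ by adding the nearest $\ell$~edges of each ray, and
  henceforth use the word \emph{ray} for the part that remains.

  Let $Y$ be the union of~$K$ and the rays.  This is a convex subgraph,
  and at each of its vertices outside~$K$ there is exactly one passage
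  of a line in~$\cC$.  The \emph{depth} of a vertex is its distance
  from~$K$.  Choose $r$ greater than the number of vertices of~$Y$ of
  depth at most~$\ell$.

  The lines of~$T$ that meet the track of~$\Lambda$ fall into finitely
  many orbits under left multiplication by~$\gen{w}$.  Hence $\lambda$
  has a maximum value~$\kappa$ on these lines.  Put
  \[
    s_0=(\kappa+3)\ell,\qquad s=s_0+(r+2)\ell.
  \]
  Let $Y^s$ be the part of~$Y$ of depth at most~$s$, and set
  $P=C\cap Y^s$.

  We next describe~$U_m$.  Moving $a$ and~$b$ along their lines only
  changes~$m$ by a constant, so we may assume that $a,b\in K$.  Delete
  from~$Y$ the outgoing ray of the line of~$a$ and the incoming ray of
  the line of~$b$.  Join the two vertices at which they were attached by
  a new path, which we call the \emph{arc}.  Label it so that the track
  through~$a$ continues along the arc into the track through~$b$,
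  reading~$w^m$ from $a$ to~$b$.  The length of the arc is $m\ell$ plus
  a constant, and we take $m$ so large that this exceeds $2s+2$.

  The resulting graph~$Y_m$ is folded.  There is a label-preserving map
  $Y\to Y_m$ that is the identity away from the deleted rays and sends
  those rays along the new track.  Any equivariant map on~$U$ that
  identifies $aw^m$ with~$b$ induces a label-preserving map on~$Y_m$.
  It follows that $U_m$ is the completion of~$Y_m$, and that $q$ extends
  the map just described.  The union~$K_m$ of $K$ and the arc is a core
  of~$U_m$, and the kernel of~$q|_C$ is as stated in~(i).  Moreover,
  $q$~maps $Y^s$ isomorphically onto the part of~$Y_m$ of depth at
  most~$s$.

  The passages of the lines in~$\cC q$ are those of~$\cC$ away from the
  deleted rays, together with those made in travelling along the arc.
  In particular:
  \begin{equation}
    \text{a passage at a vertex of $Y^s$ belongs to $\cC$ if and only if
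      its image belongs to $\cC q$.}
    \label{eq:passages}
  \end{equation}
  We also claim that
  \begin{equation}
    \text{a path labelled $w^{\pm r}$ in $Y$ (or $Y_m$) has both
      endpoints in $C$ (or $Cq$).}
    \label{eq:long}
  \end{equation}
  It suffices to consider a path labelled~$w^r$, starting at~$u$ say.
  Suppose that one of $u,uw,\dots,uw^{r-1}$ has depth greater
  than~$\ell$.  The path reading~$w$ from that vertex stays within a ray
  or the arc, so the claim follows from Lemma~\ref{lem:overlap}.
  Otherwise the whole path has depth at most~$2\ell$, and we may regard
  it as a path in~$Y$.  By the choice of~$r$, two of these $r$ vertices
  coincide.  Thus $u$ lies on a finite line, which belongs to~$\cC$.
  This proves~\eqref{eq:long}.

  The track of any finite line of~$U_m$ lies in~$Y_m$, as does any
  reduced path with both endpoints in~$Cq$.  Hence \eqref{eq:long} gives
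  the rest of~(i), and also~(ii).  For~(iii), consider the path
  reading~$f$ from~$u$.  If it did not meet~$K$, it would lie within a
  ray or the arc, and $f$ would be a power of~$w$.  If it met~$K$ and
  also reached a depth greater than~$s$, it would contain $(r+1)\ell$
  consecutive edges of a ray or the arc, and $f$ would
  contain~$w^{\pm r}$.  The path therefore lies in~$Y^sq$, and (iii)
  follows from~\eqref{eq:passages}.  The same arguments, applied to~$Y$,
  prove the last sentence of the proposition.

  \spc

  (iv)~Suppose that $\cS$ is a $\cC q$-knot.  For each member of~$\cS$,
  choose a bridge with that centre and with both ends in $\cC q\cup\cS$.
  All these lines meet~$K_m$, by Lemma~\ref{lem:depth}(ii).  We shall
  first show that $\cS$ stays away from the middle of the arc, and then
  transfer it to~$U$.

  \emph{No member of $\cS$ meets the arc at depth greater than~$s_0$.}
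  Choose an orbit map $T\to U_m$ that sends~$\Lambda$ to the line whose
  track runs along the arc.  Let $J$ be a segment of the track
  of~$\Lambda$ that maps onto the arc, and let $\widetilde K$ be the
  preimage of~$K_m$.  Interior vertices of~$J$ have degree~$2$
  in~$\widetilde K$.

  Let $L$ be a line of~$T$ lying over a member of~$\cS$, and suppose
  that it meets~$J$ at a vertex~$z$ further than $2\ell$ from both
  endpoints of~$J$.  Then $L\neq\Lambda$.  By Lemma~\ref{lem:overlap},
  the intersection of the track of~$L$ with~$\widetilde K$ is a
  segment~$I$ in the interior of~$J$ with fewer than $\ell$~edges.  Lift
  the chosen bridge to one with centre~$L$ and ends $L_1$ and~$L_2$.
  Both ends meet~$\widetilde K$, so both of their projections onto the
  track of~$L$ intersect~$I$.  If one end did not meet the track of~$L$
  then, by~\eqref{eq:rho}, neither would the other.  The projections
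  would then be two vertices of~$I$ at distance at least~$\ell$, which
  is impossible.  Hence $L_1$ and~$L_2$ both meet~$I$.

  By Lemma~\ref{lem:tree}(iii), one of them, say~$L_j$, satisfies
  $\lambda(L_j)>\lambda(L)$.  In particular $L_j\neq\Lambda$.  The only
  passages of~$\cC q$ at interior vertices of the arc are those along
  the arc, so $L_j$ must lie over a member of~$\cS$.  It meets~$J$
  within distance~$\ell$ of~$z$.  If the image of~$z$ had depth greater
  than~$s_0$, we could perform this step $\kappa+1$ times.  We would
  obtain a line meeting~$J$ on which $\lambda$ exceeds~$\kappa$, a
  contradiction.  This proves the assertion.

  Now let $K^s$ be the core of~$U$ consisting of~$K$ and the nearest
  $s$~edges of each of the two deleted rays.  Let $\cS^*$ be the set of
  lines of~$U$ that meet~$K^s$ and whose images belong to~$\cS$.  This
  set is finite and disjoint from~$\cC$, and it is non-empty by what we
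  have just proved.

  \emph{The set $\cS^*$ is a $\cC$-knot.}  Let $L^*\in\cS^*$.  Choose an
  orbit map $\pi\colon T\to U$ and a line~$L$ of~$T$ with $L\pi=L^*$.
  Let $Z$ be the preimage of~$K^s$ under~$\pi$, and now let
  $\widetilde K$ be the preimage of~$K_m$ under~$\pi q$.  These are
  subtrees, and $Z\subseteq\widetilde K$.  A path in~$\widetilde K$ can
  leave~$Z$ only by travelling along a lift of the arc beyond depth~$s$.
  Since $L$ meets~$Z$, the intersection~$I$ of its track
  with~$\widetilde K$ therefore lies in~$Z$, and its image has depth at
  most~$s_0$.  As $s-s_0=(r+2)\ell$, it follows that
  \begin{equation}
    \text{a reduced path in $\widetilde K$ starting in $I$ cannot leave
      $Z$ before it has read $w^{\pm r}$.}
    \label{eq:leave}
  \end{equation}
  Lift the chosen bridge with centre~$L^*q$ to a bridge $(f,i,\delta)$
  with centre~$L$ and ends $L_1$ and~$L_2$.  Both ends
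  meet~$\widetilde K$.  If they both meet~$Z$, then $L_1\pi$
  and~$L_2\pi$ belong to $\cC\cup\cS^*$, by~\eqref{eq:passages} and the
  definition of~$\cS^*$.  In that case $(f\pi,i,\delta)$ is the required
  bridge with centre~$L^*$.

  Suppose instead that one end does not meet~$Z$.  Its projection onto
  the track of~$L$ intersects $I\subseteq Z$, so this end does not meet
  the track of~$L$.  By~\eqref{eq:rho}, neither does the other end.  Let
  $\sigma_j$ be the shortest path from the track of~$L$ to the track
  of~$L_j$.  Both paths start in~$I$ and lie in~$\widetilde K$.  They
  have the same label, because $\sigma_2=\rho\sigma_1$.  One of them
  leaves~$Z$, so by~\eqref{eq:leave} this label contains~$w^{\pm r}$.
  Stop both paths at the end of the first such subword.  The shortened
  paths lie in~$Z$, again by~\eqref{eq:leave}, and they terminate at
  vertices $e$ and~$\rho e$, where $e\notin L$.  By~\eqref{eq:long},
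  both $e\pi$ and~$(\rho e)\pi$ lie in~$C$.  Thus $(f\pi,i,f^{-1}e)$ is
  a bridge with centre~$L^*$ and both ends in~$\cC$.

  Hence a $\cC q$-knot gives rise to a $\cC$-knot, which proves~(iv).
\end{proof}

\section{Graphs}
\label{sec:graph}

Among countable graphs, $R$~is characterised by its \emph{extension
  property}: whenever $W$ is a finite set of vertices and
$W_0\subseteq W$, there are infinitely many vertices outside~$W$ whose
set of neighbours in~$W$ is~$W_0$.  We need a slight strengthening of
this.

\begin{lemma}
  \label{lem:move}
  Let $h_1,\dots,h_t$ be non-identity automorphisms of~$R$, and let
  $W_0\subseteq W$ be finite sets of vertices.  Infinitely many vertices
  outside~$W$ are moved by every~$h_j$ and have $W_0$ as their set of
  neighbours in~$W$.
\end{lemma}

\begin{proof}
  If an automorphism~$h$ moves~$a$, then it moves every vertex that is
  adjacent to~$a$ but not to~$ah$.  In particular, it moves infinitely
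  many vertices.  We can therefore choose $a_1,\dots,a_t$ so that the
  $2t$ vertices $a_j$ and~$a_jh_j$ are distinct and lie outside~$W$.
  Now apply the extension property, additionally requiring adjacency to
  each~$a_j$ and non-adjacency to each~$a_jh_j$.
\end{proof}

Fix a non-identity automorphism~$g$ of~$R$.  Let $n$ be its order, and
let $w$ and~$G$ be as in Section~\ref{sec:prelims}.  An
\emph{approximation} is a $G$-set~$U$ together with a subset~$A$ that is
identified with a finite union of cycles of~$g$, in such a way that $w$
acts on~$A$ as $g$~does.  We write $\cA$ for the set of lines contained
in~$A$, and we impose three conditions.
\begin{itemize}
\item[(A1)] For every $f\in G$, the map $u\mapsto uf$ on $A\cap Af^{-1}$
  is an isomorphism between induced subgraphs of~$R$.
\item[(A2)] The set~$\cA$ is unknotted, and every line outside~$\cA$ has
  $n$~points.
\item[(A3)] If $n$ is finite, then $U$ is a finite disjoint union of
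  sets~$O_d$.  If $n=\infty$, then $U$ has a core.
\end{itemize}
The empty set is an approximation.  An \emph{extension} of $(U,A)$ is an
approximation $(U',A')$ with $A\subseteq A'$, together with an
equivariant map $U\to U'$ that is the identity on~$A$.

Declare two points of~$U$ to be \emph{adjacent} if some element of~$G$
carries them to a pair of points of~$A$ that are adjacent in~$R$.  This
relation is symmetric, irreflexive and $G$-invariant.  By~(A1), it
agrees on~$A$ with adjacency in~$R$.  It should not be confused with the
labelled graph used in the previous sections.

\begin{lemma}
  \label{lem:forth}
  Given an approximation and a vertex~$c$ of~$R$, there is an extension
  $(U',A')$ with $c\in A'$.
\end{lemma}

\begin{proof}
  Suppose that $c\notin A$ and let $d$ be the length of its cycle.
  Adjoin a disjoint copy of~$O_d$ to~$U$, and identify its base line
  with this cycle.  An element of~$G$ that sends a point of the base
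  line into~$A'$ must belong to~$\gen{w}$.  Hence (A1) is preserved.
  Condition~(A2) follows from Lemma~\ref{lem:basic}, and (A3) is clear.
\end{proof}

\begin{lemma}
  \label{lem:back}
  Given an approximation $(U,A)$ and a point of\/~$U$, there is an
  extension $(U',A')$ that maps this point into~$A'$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:basic}(iii) or Lemma~\ref{lem:depth}(iii), together
  with Lemma~\ref{lem:chain}, there is a chain of finite unknotted sets
  \[
    \cA=\cC_0\subseteq\cC_1\subseteq\dots\subseteq\cC_t
  \]
  that adds one line at a time and whose last term includes the line of
  the given point.  We may assume that $t\geq1$.  We shall construct an
  extension $q\colon U\to U'$ such that $\cA'=\cC_1q$ and all of
  $\cC_1q,\dots,\cC_tq$ are unknotted.  After deleting any repeated
  terms, we can then finish by induction on~$t$.

  Write $\cC_1=\cA\cup\{L\}$, choose $v\in L$, and put $C=A\cup L$.
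  Since $\{L\}$ is not an $\cA$-knot,
  \begin{equation}
    \text{no element of $G\setminus\gen{w}$ sends two distinct points of
      $L$ into $C$.}
    \label{eq:free}
  \end{equation}
  For a vertex~$c$ of~$R$, to be chosen below, define
  $\theta\colon C\to R$ to be the identity on~$A$ and to send $vw^j$
  to~$cg^j$.

  Suppose first that $n$ is finite, so that $A$ is finite.  By
  Lemma~\ref{lem:move}, we can choose $c\notin A$ in a cycle of
  length~$n$ and with the same neighbours in~$A$ as $v$~has.  Then
  $\theta$ is injective.  On translating by powers of~$w$, we see that
  it preserves adjacency and non-adjacency for all pairs with at most
  one point in~$L$.  Take $U'=U$ and identify $C$ with $A'=C\theta$.
  Condition~(A1) is clear for $f\in\gen{w}$.  If $f\notin\gen{w}$ sends
  a pair of distinct points of~$C$ into~$C$, then \eqref{eq:free},
  applied to $f$ and~$f^{-1}$, shows that both the pair and its image
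  have at most one point in~$L$.  So (A1) follows from the invariance of
  adjacency in~$U$.  The other requirements are immediate.

  Now suppose that $n=\infty$.  By~(A2), each~$\cC_j$ includes all the
  finite lines of~$U$.  Let $r$ and~$P$ be given by
  Proposition~\ref{prop:join} for~$\cC_1$, and put
  \[
    W=\{\,yw^{-j}\mid y\in P\cap A,\ j\in\Z,\ vw^j\in P\,\}.
  \]
  This is a finite subset of~$A$.  Select one point~$a$ from each
  infinite line in~$\cA$.  Choose $m_0\geq1$ so that the proposition
  applies for all $m\geq m_0$, to each of $\cC_1,\dots,\cC_t$, and to
  each of the finitely many pairs $(v,v)$, $(a,v)$ and~$(v,a)$.

  By Lemma~\ref{lem:move}, there are infinitely many vertices
  $c\notin W$ that have the same neighbours in~$W$ as~$v$ and are moved
  by $g,g^2,\dots,g^{m_0}$.  Choose one that does not lie in a finite
  cycle contained in~$A$, and is not of the form~$ag^j$ with $a$ a
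  selected point and $|j|<m_0$.  By the definition of~$W$,
  \begin{equation}
    \begin{gathered}
      \text{$\theta$ preserves adjacency and non-adjacency}\\
      \text{for all pairs in $P$ with at most one point in $L$.}
    \end{gathered}
    \label{eq:agree}
  \end{equation}
  We define $q\colon U\to U'$ according to the position of~$c$.
  \begin{itemize}
  \item If $c\notin A$ and its cycle is infinite, let $q$ be the
    identity.
  \item If $c\notin A$ and its cycle has finite length~$m$, identify
    $vw^m$ with~$v$.
  \item If $c=ag^m$ with $m\geq m_0$, identify $aw^m$ with~$v$.
  \item If $c=ag^{-m}$ with $m\geq m_0$, identify $vw^m$ with~$a$.
  \end{itemize}
  In each case $q|_C$ and~$\theta$ have the same kernel, by
  Proposition~\ref{prop:join}(i).  We may therefore identify $Cq$ with
  $A'=C\theta$.  Parts (i) and~(iv) of the proposition give (A2)
  and~(A3), and show that $\cC_1q,\dots,\cC_tq$ are unknotted.

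  It remains to check~(A1), which we do by induction on the length of
  the reduced word~$f$.  Let $\bar u$ be a pair of distinct points such
  that both $\bar u$ and~$\bar uf$ lie in~$A'$.  There is nothing to
  prove if $f\in\gen{w}$.  If $f=f_1w^{\pm r}f_2$, then $\bar uf_1$ lies
  in~$A'$ by Proposition~\ref{prop:join}(ii).  So does
  $\bar uf_1w^{\pm r}$, and we apply the inductive hypothesis to $f_1$
  and~$f_2$.  In the remaining case, Proposition~\ref{prop:join}(iii)
  gives a pair~$\bar y$ with $\bar yq=\bar u$ such that both $\bar y$
  and~$\bar yf$ lie in~$P$.  By~\eqref{eq:free}, each of these pairs has
  at most one point in~$L$.  The conclusion now follows
  from~\eqref{eq:agree} and the invariance of adjacency in~$U$.
\end{proof}

We can now prove the conjecture of Droste and Truss.

\begin{thm}
  \label{thm:graph}
  An element of a free group is universal for $\Aut R$ if and only if it
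  is not a proper power.
\end{thm}

\begin{proof}
  Suppose that $w$ is not a proper power and let $g\in\Aut R$.  We may
  assume that $g\neq1$.  All approximations are countable.  Starting
  from the empty one and applying Lemmas~\ref{lem:forth}
  and~\ref{lem:back} in turn, we obtain a sequence of extensions
  \[
    (U_0,A_0)\to(U_1,A_1)\to(U_2,A_2)\to\cdots
  \]
  in which every vertex of~$R$ belongs to some~$A_j$, and every point of
  every~$U_i$ is eventually mapped into some~$A_j$.  The natural map
  from~$R$ to the direct limit of the~$U_i$ is then surjective.  It is
  also injective, since distinct points of~$A_i$ remain distinct at all
  later stages.  Hence $G$ acts on the vertices of~$R$.  This action is
  by automorphisms, by~(A1), and $w$ acts as~$g$.  The automorphisms
  induced by the free generators therefore solve the equation $w=g$.

  For the converse, we recall the standard construction of an
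  automorphism with a single cycle (see~\cite{Cameron}).  Choose a
  set~$S$ of positive integers by independent tosses of a fair coin, and
  join $y,z\in\Z$ when $|y-z|\in S$.  The resulting graph almost surely
  has the extension property, and $g\colon z\mapsto z+1$ is an
  automorphism of it.  Any root of~$g$ commutes with~$g$ and so is a
  translation.  Thus $g$ is not a $k$th power for any $k\geq2$, and no
  proper power is universal.
\end{proof}

Every non-identity element of a free group is a positive power of an
element that is not a proper power.  The theorem therefore describes the
images of all word maps.

\begin{cor}
  \label{cor:image}
  Let $w=u^k$, where $k\geq1$ and $u$ is not a proper power.  Then the
  set of values of~$w$ in $\Aut R$ is $\{\,h^k\mid h\in\Aut R\,\}$.
  \qed
\end{cor}

\section{Directed graphs and hypergraphs}
\label{sec:directed}

It is convenient to treat these structures together.  Fix a finite
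non-empty relational signature in which every symbol~$E$ has arity
$k_E\geq2$, and for each~$E$ fix a group of permutations of its
$k_E$~coordinates.  Consider the finite structures in which each~$E$
holds only for tuples with distinct entries and is invariant under the
chosen group.  They form a Fra\"{\i}ss\'{e} class, whose limit~$\Omega$
we call a \emph{random structure}.  It is characterised by the property
that every one-point extension, within the class, of a finite
substructure is realised by infinitely many points.  One binary symbol
with the trivial group gives the countable universal directed graph~$D$
of~\cite{DGMMQ}.  One $k$-ary symbol with the full symmetric group gives
the random $k$-uniform hypergraph.

\begin{thm}
  \label{thm:random}
  Let $\Omega$ be a random structure.  An element of a free group is
  universal for $\Aut\Omega$ if and only if it is not a proper power.
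\end{thm}

\begin{proof}
  We first establish the analogue of Lemma~\ref{lem:move}.  Let $h$ be
  an automorphism that moves a point~$a$, and fix a symbol~$E$.  Choose
  a tuple~$\bar a$ of $k_E-1$ distinct points that includes~$a$ but
  not~$ah$.  The tuples $\bar a$ and~$\bar ah$ have different underlying
  sets.  So infinitely many points~$c$ satisfy $E(c,\bar a)$ but not
  $E(c,\bar ah)$, and all of them are moved by~$h$.  Given a finite
  set~$W$, we can consequently choose~$a$ with $a,ah\notin W$.  The two
  conditions on~$c$ may then be added to any one-point extension of~$W$.
  Repeating this, we can realise the extension by infinitely many points
  that are moved by each of finitely many given non-identity
  automorphisms.

  Define approximations as before, with substructures of~$\Omega$
  in~(A1).  Let $E$ hold for a tuple of~$U$ if some translate of that
  tuple lies in~$A$ and satisfies~$E$ in~$\Omega$.  In
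  Lemma~\ref{lem:back}, choose $c$ to realise the one-point extension
  determined by~$v$, over~$A$ when $n$ is finite and over~$W$ otherwise.
  Then $\theta$ preserves the relations and their negations on tuples
  with at most one entry in~$L$, where in the infinite case the tuple is
  required to lie in~$P$.  By~\eqref{eq:free}, these are the only tuples
  that arise in the verification of~(A1).  With tuples of distinct
  points in place of pairs, the proofs of Lemmas~\ref{lem:forth}
  and~\ref{lem:back} and the passage to the limit are now unchanged.

  For the converse, define a translation-invariant structure on~$\Z$ as
  follows.  For each translation class of finite subsets, choose
  uniformly and independently the relations that hold on the tuples
  enumerating a representative.  Let $W$ be finite and $z>\max W$.  The
  sets $W'\cup\{z\}$, for non-empty $W'\subseteq W$, lie in distinct
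  translation classes, and values of~$z$ that are sufficiently far apart
  involve disjoint collections of classes.  Hence, almost surely, every
  one-point extension is realised infinitely often.  Thus $\Omega$ has
  an automorphism with a single cycle, and this is not a proper power.
\end{proof}

\section{Bipartite graphs}
\label{sec:bipartite}

Let $B$ be the countable universal bipartite graph.  As in~\cite{DGMMQ},
its automorphisms may interchange the two parts, and those that do not
are called \emph{part-fixing}.  The extension property now allows us to
specify the part containing a new vertex, together with its neighbours
in any finite subset of the other part.  The action on the parts
introduces one further obstruction to universality.

\begin{thm}
  \label{thm:bipartite}
  Let $w$ be an element of a free group.
  \begin{enumerate}
  \item The word~$w$ is universal for the group of part-fixing
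    automorphisms of~$B$ if and only if it is not a proper power.
  \item The word~$w$ is universal for $\Aut B$ if and only if it is not
    a proper power and some generator has odd exponent sum in~$w$.
  \end{enumerate}
\end{thm}

\begin{proof}
  In the random construction on~$\Z$ used for Theorem~\ref{thm:graph},
  allow only odd differences.  This almost surely gives a copy of~$B$
  whose parts are the even and the odd integers.  Translation by~$1$
  interchanges the parts and is not a proper power.  Translation by~$2$
  acts on each part as a single cycle, so it is not a proper power of a
  part-fixing automorphism.  Finally, a word with all exponent sums even
  takes only part-fixing values.  This proves that the conditions are
  necessary.

  Conversely, let $w$ not be a proper power, and let $g\neq1$ be an
  automorphism of order~$n$.  If $g$ is part-fixing, let
  $\varepsilon\colon F\to\Z/2\Z$ be the trivial homomorphism.
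  Otherwise, use a generator with odd exponent sum to choose
  $\varepsilon$ with $w\varepsilon=1$.  In the latter case $n$ and all
  the cycle lengths of~$g$ are even or infinite.  So in both cases
  $\varepsilon$ factors through~$G$.

  Label the parts of~$B$ by the elements of~$\Z/2\Z$.  We require each
  approximation to carry a colouring $\chi\colon U\to\Z/2\Z$ that
  records the parts on~$A$ and satisfies
  \[
    (uf)\chi=u\chi+f\varepsilon\qquad(u\in U,\ f\in G).
  \]
  The colouring extends to the orbit adjoined in Lemma~\ref{lem:forth},
  because $\varepsilon$ vanishes on~$\gen{w^d}$.  Adjacent points of~$U$
  have different colours.

  A non-identity automorphism of~$B$ moves infinitely many vertices in
  each part.  This is clear if it interchanges the parts, and otherwise
  it follows by applying the first sentence of the proof of
  Lemma~\ref{lem:move} twice.  That lemma therefore holds for~$B$, with
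  the new vertex in a specified part and $W_0$ in the other part.  In
  Lemma~\ref{lem:back} we may thus choose~$c$ in the part~$v\chi$.  The
  two points identified in defining~$q$ have the same image
  under~$\theta$, and hence the same colour, so $\chi$ descends to~$U'$.
  The rest of the proof of Theorem~\ref{thm:graph} is unchanged.  It
  produces an action of~$G$ on~$B$ in which $w$ acts as~$g$, and in
  which an element~$f$ interchanges the parts precisely when
  $f\varepsilon=1$.  This proves sufficiency in both (i) and~(ii).
\end{proof}

\end{document}
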